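\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\val}{val}
\newcommand{\Abar}{\overline{A}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Tame Symmetric Special Multiserial Algebras]{A Short Proof of the Classification of Tame Symmetric Special Multiserial Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Duffield's classification of the tame symmetric special multiserial algebras. The proof works modulo the socle and in every characteristic. It uses no derived equivalences, trivial extensions or Auslander--Reiten theory.
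\end{abstract}
\maketitle

\section{Introduction}
A finite dimensional algebra over an algebraically closed field is either tame or wild (\cite{Drozd}), and only in the first case can one expect to list its indecomposable modules. Special biserial algebras form one of the best known tame classes (\cite{BR}, \cite{WW}). Their multiserial generalisations, on the other hand, are usually wild. Green and Schroll showed that the symmetric special multiserial algebras are exactly the algebras defined by Brauer configurations (\cite{BCA}, \cite{Multiserial}), and Duffield determined which configurations give tame algebras (\cite{Duffield}).

The proof in \cite{Duffield} combines several methods. Wildness comes from computing Auslander--Reiten translates of families of modules, from explicit representation embeddings, and from wild subquivers. Tameness comes from the classification of symmetric algebras with radical cube zero, and from trivial extensions of skewed-gentle algebras together with a construction that removes multiplicities. The exceptional configurations are handled in both directions by tilting complexes and trivial extensions of hereditary algebras. Aoki and Zhang have since recovered these derived equivalences through flips of configurations (\cite{AZ}), and algebras closely related to the main tame family have been studied as skew Brauer graph algebras (\cite{GGV}, \cite{Soto}).

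Here we derive the whole classification from three propositions about the monomial algebra $A/\soc A$. To each corner of a polygon with at least three corners we assign a weight. It is the number of edges attached beyond that corner if these form a separate multiplicity-free tree, and is infinite otherwise. The algebra turns out to be tame precisely when the weights of every such polygon are either $(1,1,\infty)$ or the arm lengths of a Dynkin or Euclidean star. Apart from the basic structure of Brauer configuration algebras, we rely on four general theorems, which are stated in Section~\ref{Prelim}. No result of \cite{Duffield} is assumed.

In Section~\ref{Degen}, we prove tameness for Brauer graphs with pendant 3-gons by a single change of basis, which degenerates $A/\soc A$ to a string algebra whatever the multiplicities are. The idea of replacing an idempotent loop by a nilpotent one comes from the skewed-gentle algebras of \cite{GP}, whose tameness is known to follow in this way (see \cite{AB}).

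In Section~\ref{Finite}, we treat a polygon whose weights are all finite. We show directly that, up to duality and finitely many exceptions, an indecomposable module amounts to a vector space with one flag for each corner. The resulting stars are those that Duffield reaches by tilting in the case of a 3-gon, but our argument applies to all polygons at once. It uses the ordering of strings due to Gel'fand and Ponomarev (\cite{GelPon}), in the spirit of Ringel's treatment of branches and vector space categories (\cite{Ringel}).

In Section~\ref{Infinite}, we treat a corner of infinite weight. Cycles, multiplicities, self-folded polygons and second large polygons all produce the same tree of type $\widetilde{\mathbb{D}}$, and the algebra is wild as soon as this tree can be enlarged. Such trees occur in \cite[Sections 8 and 9]{Duffield}. We pass from the tree to the algebra by the splitting argument behind the cleaving functors of \cite{BGRS}. The three propositions are assembled in Section~\ref{MainProof}.

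\section{The Classification Theorem} \label{MainResult}
The result to be proved is \cite[Theorem 2.1]{Duffield}, which we state in words in place of pictures.

\begin{thm} \label{Main}
Let $A$ be a symmetric special multiserial algebra with Brauer configuration $\chi$. Then $A$ is tame if and only if one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $\chi$ is a Brauer graph.
\item $\chi$ is obtained from a Brauer graph $G$ by attaching 3-gons $x_1,\ldots,x_r$ at vertices $u_1,\ldots,u_r$ of $G$, which need not be distinct. The other two vertices of each $x_i$ are new, and each of them is joined by one edge to a further new vertex. All $4r$ new vertices have multiplicity one.
\item $\chi$ is a 3-gon with three disjoint multiplicity-free Brauer trees attached, one at each vertex, and the numbers of edges of these trees are, in some order,
\[
(1,2,2),\quad (1,2,3),\quad (1,2,4),\quad (1,2,5),\quad (1,3,3)\quad\text{or}\quad (2,2,2).
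\]
\item $\chi$ is a 4-gon with one pendant edge at each of its four vertices, and all eight vertices have multiplicity one.
\end{enumerate}
\end{thm}

The cyclic orderings are arbitrary in all cases. In (ii), the multiplicities of $G$ are arbitrary and $G$ may consist of a single vertex.

\section{Preliminaries} \label{Prelim}
The field $K$ is algebraically closed. Algebras and their modules are finite dimensional, with the exception of polynomial rings and the bimodules over them. We use right modules and compose paths from left to right. The stationary path at $x$ is $\varepsilon_x$. ``Almost all'' means all but finitely many, and modules are counted up to isomorphism.

\subsection{Representation Type}
An \emph{$n$-parameter family} of $\Lambda$-modules is a $K[a_1,\ldots,a_n]$-$\Lambda$-bimodule $L$ that is free of finite rank on the left. Its \emph{members} are its specialisations $L_p$ at the points $p\in K^n$. The algebra $\Lambda$ is \emph{tame} if, for each $d$, almost all indecomposable modules of dimension $d$ are members of finitely many one-parameter families. This includes finite representation type. Dualising the families shows that $\Lambda$ is tame if and only if $\Lambda^{\mathrm{op}}$ is.

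\begin{thm}[\cite{Drozd}, \cite{CB}] \label{DrozdThm}
An algebra that is not tame is wild. In particular, it has a two-parameter family whose members are indecomposable and pairwise non-isomorphic.
\end{thm}

\begin{thm}[\cite{DF}, \cite{Nazarova}; see also {\cite[XIX]{SS}}] \label{QuiverThm}
The path algebra of a finite connected acyclic quiver is tame if and only if the underlying graph is a Dynkin or Euclidean diagram.
\end{thm}

\begin{thm}[\cite{Geiss}] \label{GeissThm}
Suppose $\Lambda_0$ is a degeneration of $\Lambda$, that is, $\Lambda_0$ lies in the closure of the isomorphism class of $\Lambda$ in the variety of algebra structures on $K^{\dim\Lambda}$. If $\Lambda_0$ is tame, then so is $\Lambda$.
\end{thm}

We compare representation types by means of the next lemma. It is a form of a known principle (see \cite{Pena}), and we include the proof.

\begin{lem} \label{Transfer}
Let $F\colon\md\Gamma\to\md\Lambda$ be $-\otimes_\Gamma Y$ or $\Hom_\Gamma(Y,-)$ for a finite dimensional bimodule $Y$. Suppose that for each $d$ there is a $c$ such that almost every indecomposable $\Lambda$-module of dimension $d$ is a direct summand of $FN$ for some $N$ with $\dim N\leq c$. If $\Gamma$ is tame, then so is $\Lambda$.
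\end{lem}
\begin{proof}
Otherwise, let $(M_p)_{p\in K^2}$ be a family of $\Lambda$-modules as in Theorem~\ref{DrozdThm}. By the Krull--Schmidt theorem, almost every $M_p$ is a summand of $FN$ with $N$ indecomposable of bounded dimension. Almost all such $N$ are members of finitely many one-parameter families $(N_t)$. For each of these families, $FN_t$ is the cokernel or kernel of a fixed matrix over $K[a]$ evaluated at $t$. Hence there is a one-parameter family $L$ of $\Lambda$-modules with $FN_t\cong L_t$ for almost all $t$. It follows that $K^2$ is covered by a finite set and the projections of finitely many sets
\[
Z_L=\{(p,t)\in K^2\times K : M_p\text{ is a direct summand of }L_t\}.
\]
The set $Z_L$ is constructible, being the image of the variety of all $(p,t,\iota,\rho)$ with homomorphisms $\iota\colon M_p\to L_t$ and $\rho\colon L_t\to M_p$ such that $\rho\iota=1$. Its fibre over each $t$ is finite, so $\dim Z_L\leq 1$. This contradicts $\dim K^2=2$.
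\end{proof}

In particular, a factor algebra $\Lambda$ of a tame algebra $\Gamma$ is tame, as one sees by taking $F=-\otimes_\Gamma\Lambda$.

\subsection{Brauer Configuration Algebras}
We use the notation of \cite{Duffield}. A \emph{Brauer configuration} $\chi$ has finitely many vertices and finitely many \emph{polygons}. A polygon is a set of at least two \emph{germs} (its corners), each attached to a vertex, and $\chi$ is connected. A vertex $v$ has a multiplicity $\mathfrak{e}_v\geq1$ and a cyclic ordering of its $\val(v)$ germs. We write $\sigma g$ for the successor of the germ $g$. A vertex $v$, and its germ, are \emph{truncated} if $\mathfrak{e}_v\val(v)=1$. A 2-gon is an \emph{edge}, and we call every other polygon \emph{large}. Large polygons are required to have no truncated germs. A configuration without large polygons is a \emph{Brauer graph}.

The vertices of the quiver $Q$ are the polygons of $\chi$. Each non-truncated germ $g$ gives an arrow $\alpha_g$ from the polygon of $g$ to that of $\sigma g$. We put $\beta_g=\alpha_{\sigma^{-1}g}$, so that $\alpha_g$ leaves the polygon at $g$ and $\beta_g$ enters it there. If $g$ is attached to $v$, then the path $\alpha_g\alpha_{\sigma g}\cdots\alpha_{\sigma^{k-1}g}$ is said to \emph{run around $v$} from $g$ to $\sigma^kg$.

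The algebra $A$ of $\chi$ is the quotient of $KQ$ by the following relations. A non-stationary path is zero unless it runs around some vertex $v$ and has length at most $\mathfrak{e}_v\val(v)$. The cycles attaining this bound that start at the same polygon are equal. The algebra $A$ is symmetric and these cycles span its socle (\cite[Section 3]{BCA}). Consequently,
\[
\Abar=A/\soc A
\]
is a monomial algebra. \emph{Its non-zero paths are the stationary paths and the paths of length less than $\mathfrak{e}_v\val(v)$ that run around a vertex $v$.} (For a single edge with two truncated ends, one sets $A=K[a]/(a^2)$, and this description of $\Abar=K$ still holds.)

The socle of a self-injective algebra annihilates every indecomposable non-projective module. Thus $A$ is tame if and only if $\Abar$ is tame, and we work with $\Abar$ from now on.

\begin{defn}
Let $g$ be a germ of a large polygon $x$. Remove $x$ from $\chi$, keeping all vertices. The \emph{branch} $T_g$ is the connected component containing the vertex of $g$. Suppose that $T_g$ is a tree consisting of edges, that all its vertices have multiplicity one, and that $g$ is the only germ of $x$ attached to it. Then the \emph{weight} $m_g$ is the number of edges of $T_g$. In all other cases, $m_g=\infty$.
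\end{defn}

Since $g$ is not truncated, we always have $m_g\geq1$.

\subsection{Strings and Walks} \label{Strings}
A \emph{string} of a monomial algebra is a composable word in arrows (\emph{direct} letters) and their formal inverses (\emph{inverse} letters) such that no letter is followed by its own inverse, and no subword is a zero path or the inverse of one. Stationary paths count as strings. The \emph{string module} $M(w)\cong M(w^{-1})$ has one basis vector for each visit of $w$ to a vertex, and the arrows map these vectors to each other as prescribed by the letters of $w$.

A monomial algebra is a \emph{string algebra} if at most two arrows start and at most two arrows end at each vertex, and each arrow has non-zero product with at most one arrow on either side. In such an algebra, a non-stationary string can be continued by at most one direct letter and by at most one inverse letter.

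\begin{thm}[\cite{BR}, \cite{WW}] \label{StringThm}
String algebras are tame. If a string algebra has only finitely many strings, then its indecomposable modules are the string modules.
\end{thm}

Strings of $\Abar$ can be read off from $\chi$, as in \cite[Section 4]{Duffield}. A \emph{walk} from $g_1$ to $h_r$ is a sequence of germs $(g_1,h_1,\ldots,g_r,h_r)$ such that
\begin{itemize}
\item $g_i$ and $h_i$ are attached to the same vertex $v_i$, and $g_i\neq h_i$ unless $\mathfrak{e}_{v_i}>1$;
\item $h_i$ and $g_{i+1}$ are distinct germs of the same polygon.
\end{itemize}
For odd $i$, let $w_i$ be the shortest non-stationary path around $v_i$ from $g_i$ to $h_i$. For even $i$, let $w_i$ be the inverse of the shortest such path from $h_i$ to $g_i$. These paths are non-zero in $\Abar$ by the first condition, and no cancellation occurs between them by the second. So $w_1\cdots w_r$ is a string. It begins with $\alpha_{g_1}$ and ends with $\beta_{h_r}$ or $\alpha_{h_r}^{-1}$. Exchanging odd and even gives a second string, which begins with $\beta_{g_1}^{-1}$.

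If all multiplicities are one, then every non-stationary string arises from a walk in one of these two ways, as one sees by cutting it into maximal direct and inverse pieces.

\section{Brauer Graphs with Pendant 3-gons} \label{Degen}
We begin with the first two families of Theorem~\ref{Main}.

\begin{prop} \label{DegenProp}
If $\chi$ is as in Theorem~\ref{Main}(i) or (ii), then $A$ is tame.
\end{prop}
\begin{proof}
Let $x$ be one of the 3-gons, and let $y$ and $y'$ be its two pendant edges. The arrows incident to $y$ and $y'$ are
\[
\gamma\colon x\to y,\qquad \delta\colon y\to x,\qquad \gamma'\colon x\to y',\qquad \delta'\colon y'\to x.
\]
They run around vertices with $\mathfrak{e}_v\val(v)=2$, so in $\Abar$ their products with all arrows are zero. Fix $t\in K\setminus\{0\}$. In the basis of $\Abar$ given by the non-zero paths, replace $\varepsilon_y,\varepsilon_{y'},\gamma,\gamma',\delta,\delta'$ by
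\[
\varepsilon=\varepsilon_y+\varepsilon_{y'},\quad \eta=t\varepsilon_y,\quad \mu=\gamma+\gamma',\quad \mu\eta=t\gamma,\quad \nu=\delta+\delta',\quad \eta\nu=t\delta.
\]
Do this for every 3-gon. The only structure constants that depend on $t$ are those in
\[
\eta\cdot\eta=t\,\eta,\qquad (\mu\eta)\cdot\eta=t\,\mu\eta,\qquad \eta\cdot(\eta\nu)=t\,\eta\nu.
\]
Setting $t=0$ therefore defines a degeneration $\Lambda_0$ of $\Abar$.

The algebra $\Lambda_0$ is monomial. In its quiver, each pair $y,y'$ is merged into one vertex with a loop $\eta$, an arrow $\mu$ from $x$ and an arrow $\nu$ to $x$. The only non-zero paths of length at least two that involve these arrows are $\mu\eta$ and $\eta\nu$. At most two arrows now start, and at most two end, at each vertex, and each arrow has non-zero product with at most one arrow on either side. So $\Lambda_0$ is a string algebra, and $\Abar$ is tame by Theorems~\ref{StringThm} and~\ref{GeissThm}.
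\end{proof}

\section{Polygons with Finite Weights} \label{Finite}
Throughout this section, $x$ is a large polygon with $m_g<\infty$ for all $g\in x$. Thus $\chi$ consists of $x$ and the disjoint multiplicity-free trees $T_g$. Let $\Sigma$ be the star with centre $0$ and one arm
\[
(g,m_g)\longrightarrow\cdots\longrightarrow(g,1)\longrightarrow(g,0)=0
\]
for each $g\in x$.

\begin{prop} \label{StarProp}
The algebra $A$ is tame if and only if $\Sigma$ is a Dynkin or Euclidean quiver.
\end{prop}

\subsection{The strings of a branch}
Let $Q_g\subseteq Q$ be the subquiver formed by the arrows around the vertices of $T_g$. Its vertices are $x$ and the $m_g$ edges of $T_g$, and its only arrows at $x$ are $\alpha_g$ and $\beta_g$. With the zero paths of $\Abar$ as relations, it defines a string algebra $B_g$.

An $\Abar$-module $M$ is the same as a collection of $B_g$-modules $M_g$ that share the space $V=M\varepsilon_x$ and satisfy
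\begin{equation} \label{Glue}
\im\beta_g\subseteq\Ker\alpha_h\qquad\text{for all distinct } g,h\in x.
\end{equation}
For a $B_g$-module $N$, we write $N^\circ$ for the sum of its spaces at the vertices other than $x$.

\begin{lem} \label{BranchStrings}
No string of $B_g$ visits a vertex of $Q_g$ twice. For each vertex $z$ of $Q_g$, there is exactly one string $w_z$ from $x$ to $z$ that is stationary or begins with $\beta_g^{-1}$.
\end{lem}
\begin{proof}
A non-stationary string comes from a walk whose vertices $v_1,\ldots,v_r$ form a path without backtracking in the tree $T_g$. Its $i$-th piece makes less than a full turn around $v_i$, and so visits distinct polygons. A polygon incident to both $v_i$ and $v_j$, with $i<j$, must be the edge at which the pieces $i$ and $j=i+1$ meet. This proves the first claim.

A walk from $g$ to a germ of an edge $z$ must follow the unique path in $T_g$ to the nearer end of $z$, and this path does give a walk. This proves the second claim.
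\end{proof}

By Theorem~\ref{StringThm}, each $B_g$ has finitely many indecomposable modules, all of them string modules.

\begin{lem} \label{Chain}
The modules $M(w_z)$ can be listed as $Y_{g,0},\ldots,Y_{g,m_g}$, with $Y_{g,0}$ the simple module at $x$, so that evaluation at $x$ gives
\[
\Hom(Y_{g,j},Y_{g,k})\cong
\begin{cases}
K&\text{if } j\leq k,\\
0&\text{if } j>k.
\end{cases}
\]
\end{lem}
\begin{proof}
Let $w$ and $w'$ be two of the strings $w_z$, and let $u$ be their longest common initial substring. By the uniqueness in Lemma~\ref{BranchStrings}, they have no common vertices outside $u$. A homomorphism $M(w)\to M(w')$ is therefore a single scalar along $u$ and is zero elsewhere. This scalar can be non-zero exactly when
\begin{itemize}
\item $w$ ends with $u$ or continues with a direct letter, and
\item $w'$ ends with $u$ or continues with an inverse letter.
\end{itemize}
If $w\neq w'$, then they cannot both continue in the same direction, since they would then continue with the same letter. So there is a non-zero map in exactly one direction between $M(w)$ and $M(w')$. Non-zero maps are non-zero at $x$, so their composites are non-zero. The existence of a non-zero map is thus a total order. The simple module comes first, because every other string begins with an inverse letter.
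\end{proof}

\begin{exam}
Suppose the cyclic ordering at the vertex of $g$ is $x,z_1,z_2$, and that the other ends of $z_1$ and $z_2$ carry pendant edges $z_3$ and $z_4$ respectively. Then $m_g=4$, and the strings occur in the order
\[
x,\qquad x\leftarrow z_2\to z_4,\qquad x\leftarrow z_2,\qquad x\leftarrow z_2\leftarrow z_1\to z_3,\qquad x\leftarrow z_2\leftarrow z_1.
\]
\end{exam}

\subsection{Reduction to a sink}
We next show that it is enough to study modules for which $x$ is a sink or a source.

\begin{lem} \label{Split}
Almost every indecomposable $\Abar$-module is annihilated either by all $\alpha_g$ with $g\in x$ or by all $\beta_g$ with $g\in x$.
\end{lem}
\begin{proof}
Let $M$ be indecomposable, and decompose each $M_g$ into string modules.

Suppose first that $M_g=N\oplus N'$, where the string of $N$ contains $\beta_g\alpha_g$. The space $N\varepsilon_x$ is a line that lies in $\im\beta_g$ and on which $\alpha_g$ is injective. By \eqref{Glue}, for $h\neq g$ we obtain
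\[
N\alpha_h=0\qquad\text{and}\qquad \im\beta_h\subseteq\Ker\alpha_g\subseteq N'\varepsilon_x.
\]
So $N$ and $N'\oplus\bigoplus_{h\neq g}M_h^\circ$ are complementary submodules of $M$. Hence $M=N$, and there are only finitely many such modules.

Otherwise, for each $g$, no string in $M_g$ involves both $\alpha_g$ and $\beta_g$. We may then write $M_g=X_g\oplus Z_g$ with $X_g\beta_g=0$ and $Z_g\alpha_g=0$. In particular, $\beta_g\alpha_g$ acts as zero. Together with \eqref{Glue}, this shows that every $\alpha_g$ vanishes on $J=\sum_{h\in x}\im\beta_h$. Choose a complement $C$ of $J$ in $V$. Since $\im\alpha_g\subseteq X_g^\circ$ and $\im\beta_g\subseteq J$, the subspaces
\[
C\oplus\bigoplus_{g\in x}X_g^\circ\qquad\text{and}\qquad J\oplus\bigoplus_{g\in x}Z_g^\circ
\]
are complementary submodules of $M$. The first is annihilated by all $\beta_g$, the second by all $\alpha_g$, and $M$ is equal to one of them.
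\end{proof}

\subsection{Modules as systems of flags}
Let $\Lambda=\Abar/\langle\alpha_g:g\in x\rangle$. For $\Lambda$-modules, condition \eqref{Glue} holds automatically.

\begin{lem} \label{Flags}
The algebra $\Lambda$ is tame if and only if $K\Sigma$ is tame.
\end{lem}
\begin{proof}
Let $W$ denote a vector space $V$ together with one decomposition $V=\bigoplus_{k=0}^{m_g}W_{g,k}$ for each $g\in x$. It defines a representation $U_W$ of $\Sigma$, whose maps are inclusions, and a $\Lambda$-module $M_W$, by
\[
(U_W)_{(g,j)}=\bigoplus_{k\geq j}W_{g,k}\qquad\text{and}\qquad (M_W)_g=\bigoplus_kW_{g,k}\otimes_K Y_{g,k}.
\]
Here we identify each $Y_{g,k}\varepsilon_x$ with $K$, so that every $(M_W)_g$ has the space $V$ at $x$. The dimensions of $U_W$ and $M_W$ both lie between $\dim V$ and $|Q_0|\dim V$.

Almost every indecomposable $\Lambda$-module $M$ is of the form $M_W$. Indeed, each $M_g$ is a sum of string modules not involving $\alpha_g$, and those that visit $x$ are the $Y_{g,k}$. A summand that does not visit $x$ is a direct summand of $M$ itself, which leaves only finitely many possibilities for $M$. In the same way, almost every indecomposable representation of $\Sigma$ is of the form $U_W$. Its restriction to an arm is a sum of interval representations, and an interval that misses the centre splits off.

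Put $Y_0=Y_{g,0}$, which does not depend on $g$, and
\[
Y=Y_0\oplus\bigoplus_{g\in x}\bigoplus_{j=1}^{m_g}Y_{g,j}.
\]
This is a $K\Sigma$-$\Lambda$-bimodule, on which the arrow $(g,j)\to(g,j-1)$ acts by the map $Y_{g,j-1}\to Y_{g,j}$ that is the identity at $x$. We claim that
\begin{equation} \label{Inverse}
\Hom_\Lambda(Y,M_W)\cong U_W\qquad\text{and}\qquad U_W\otimes_{K\Sigma}Y\cong M_W.
\end{equation}

Since $x$ is a sink for $\Lambda$, a homomorphism $Y_{g,j}\to M_W$ is just a $B_g$-homomorphism $Y_{g,j}\to(M_W)_g$. By Lemma~\ref{Chain}, evaluation at $x$ identifies the space of these with $\bigoplus_{k\geq j}W_{g,k}$, compatibly with the arrows of $\Sigma$. This is the first isomorphism.

For the second, write $U=U_W$. The tensor product is the quotient of $\bigoplus_{i\in\Sigma_0}U_i\otimes_KY_i$ by the relations $u\xi\otimes y=u\otimes\xi y$ for the arrows $\xi$ of $\Sigma$. Restrict it to $Q_g$. The terms from the other arms are then concentrated at $x$, and their relations merely identify them with their images in $U_0\otimes_KY_0$. So we may compute with the arm $g$ alone, including the centre. On this arm, $U$ is the sum of the $W_{g,k}\otimes_KP_k$, where $P_k$ is the indecomposable projective at $(g,k)$. Tensoring sends $P_k$ to $Y_{g,k}$. The restriction to $Q_g$ is therefore $(M_W)_g$, by an isomorphism that is the identity on $U_0\otimes_KY_0=V$. These isomorphisms agree at $x$, which proves \eqref{Inverse}.

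The lemma now follows by applying Lemma~\ref{Transfer} to $\Hom_\Lambda(Y,-)$ and to $-\otimes_{K\Sigma}Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{StarProp}]
By Lemma~\ref{Split}, $\Abar$ is tame if and only if its factor algebras $\Lambda$ and $\Lambda'=\Abar/\langle\beta_g:g\in x\rangle$ are both tame. Reversing all cyclic orderings of $\chi$ replaces $\Lambda$ by $(\Lambda')^{\mathrm{op}}$ and does not change $\Sigma$. So by Lemma~\ref{Flags}, each of $\Lambda$ and $\Lambda'$ is tame if and only if $K\Sigma$ is. Now apply Theorem~\ref{QuiverThm}.
\end{proof}

\section{Polygons with an Infinite Weight} \label{Infinite}
The remaining configurations are controlled by the following statement.

\begin{prop} \label{ForkProp}
Suppose $A$ is tame and a large polygon $x$ has a germ $g$ with $m_g=\infty$. Then $x$ is a 3-gon and its other two germs have weight one.
\end{prop}

We need one algebraic and one combinatorial lemma.

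\begin{lem} \label{Immersion}
Let $\Delta$ be a finite acyclic quiver and $\pi\colon\Delta\to Q$ a morphism of quivers such that
\begin{enumerate}[label=(\alph*)]
\item distinct arrows with a common source or a common target have distinct images;
\item the image of every path is non-zero in $\Abar$.
\end{enumerate}
If $\Abar$ is tame, then so is $K\Delta$.
\end{lem}
\begin{proof}
For a representation $U$ of $\Delta$, let $\pi_*U$ have the space $\bigoplus_{\pi(i)=z}U_i$ at the vertex $z$, and let each arrow of $Q$ act as the sum of its preimages. A path of $Q$ then acts as the sum of its lifts. By (b), the zero paths of the monomial algebra $\Abar$ have no lifts, so $\pi_*U$ is an $\Abar$-module. It has the same dimension as $U$.

For an $\Abar$-module $M$, let $\pi^*M$ have the space $M\varepsilon_{\pi(i)}$ at the vertex $i$, with each arrow acting as its image does. The functor $\pi^*$ is the tensor product with the bimodule $\bigoplus_i\Abar\varepsilon_{\pi(i)}$.

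Now $U_i$ is one of the summands of $(\pi^*\pi_*U)_i=\bigoplus_{\pi(j)=\pi(i)}U_j$. By (a), an arrow $\xi\colon i\to k$ is the only preimage of $\pi(\xi)$ that starts at $i$, and the only one that ends at $k$. The first fact says that the inclusions of the $U_i$ form a morphism $U\to\pi^*\pi_*U$. The second says that the projections form a morphism back. So $U$ is a direct summand of $\pi^*\pi_*U$, and Lemma~\ref{Transfer} applies to $\pi^*$.
\end{proof}

\begin{lem} \label{Reach}
If $m_g=\infty$, then there is a walk from $g$ to a germ of a large polygon, possibly to $g$ itself.
\end{lem}
\begin{proof}
Let $g\in x$ be attached to the vertex $v$. Suppose some vertex of $T_g$ carries a germ $h\neq g$ of a large polygon, which may be $x$. Choose such a vertex as close to $v$ as possible. A shortest path to it consists of edges, and gives a walk from $g$ to $h$.

If there is no such vertex, then $T_g$ is a graph that meets $x$ only in $g$. As $m_g=\infty$, it contains a simple cycle or a vertex of multiplicity greater than one. Follow a shortest path from $v$ to this cycle or vertex, go once around the cycle or turn back at the vertex, and return along the same path. This is a walk from $g$ to $g$.
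\end{proof}

\begin{proof}[Proof of Proposition~\ref{ForkProp}]
By Lemma~\ref{Reach} and Section~\ref{Strings}, there is a string $w$ that begins with $\alpha_g$ and ends with $\beta_h$ or $\alpha_h^{-1}$, where $h$ is a germ of a large polygon $y$. Choose two further germs $g',g''$ of $x$ and two further germs $h',h''$ of $y$. Lay out $w$ as a line, with a separate vertex for each visit. At its start, attach the outgoing arrows $\alpha_{g'}$ and $\alpha_{g''}$. At its end, attach the incoming arrows $\beta_{h'},\beta_{h''}$ if $w$ ends with $\beta_h$, and the outgoing arrows $\alpha_{h'},\alpha_{h''}$ otherwise. The result is a tree $\Delta$ of Euclidean type $\widetilde{\mathbb{D}}$ with a morphism to $Q$. In the first case, it looks as follows.
\[
\xymatrix@R=0.6em@C=2.6em{
\bullet & & & & & & \bullet \ar[dl]_{\beta_{h'}} \\
& x \ar[ul]_{\alpha_{g'}} \ar[dl]^{\alpha_{g''}} \ar[r]^{\alpha_g} & \bullet \ar@{-}[r] & \cdots \ar@{-}[r] & \bullet \ar[r]^{\beta_h} & y & \\
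\bullet & & & & & & \bullet \ar[ul]^{\beta_{h''}}
}
\]
Each of the two branching vertices is a source or a sink, at which the arrows have distinct images, and the rest of $\Delta$ follows a string. So the conditions of Lemma~\ref{Immersion} hold.

They continue to hold if we attach a fourth arrow of source $x$, or if we extend $\alpha_{g'}$ to a string of length two. The enlarged tree would be neither Dynkin nor Euclidean, so Lemma~\ref{Immersion} and Theorem~\ref{QuiverThm} rule out both possibilities. The first shows that $x$ is a 3-gon.

To use the second, let $v$ be the vertex of $g'$ and let $z$ be the polygon of $\sigma g'$. Since $\alpha_{g'}\alpha_{\sigma g'}$ is not a string, we have $\mathfrak{e}_v\val(v)=2$. If $z$ had a non-truncated germ $f\neq\sigma g'$, then $\alpha_{g'}\beta_f^{-1}$ would be a string. So $z$ is an edge whose other end is truncated. In particular $z\neq x$, which forces $\val(v)=2$ and $\mathfrak{e}_v=1$. Hence $m_{g'}=1$, and $m_{g''}=1$ by symmetry.
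\end{proof}

\section{The Proof of the Main Theorem} \label{MainProof}
The Dynkin and Euclidean stars with at least three arms have the following arm lengths, where $m\geq1$.
\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc|ccc|c}
$\mathbb{D}_{m+3}$ & $\mathbb{E}_6$ & $\mathbb{E}_7$ & $\mathbb{E}_8$ & $\widetilde{\mathbb{E}}_6$ & $\widetilde{\mathbb{E}}_7$ & $\widetilde{\mathbb{E}}_8$ & $\widetilde{\mathbb{D}}_4$\\ \hline
$(1,1,m)$ & $(1,2,2)$ & $(1,2,3)$ & $(1,2,4)$ & $(2,2,2)$ & $(1,3,3)$ & $(1,2,5)$ & $(1,1,1,1)$
\end{tabular}
\end{center}

($\Rightarrow$:) Let $A$ be tame. If $\chi$ has no large polygon, then (i) holds. If some large polygon has only finite weights, then these appear in the table by Proposition~\ref{StarProp}. The first column gives (ii) with $r=1$, the last gives (iv), and the others give (iii).

In the remaining case, every large polygon has a germ of infinite weight. By Proposition~\ref{ForkProp}, it is a 3-gon with weights $(1,1,\infty)$. Together with its two pendant edges, it meets the rest of $\chi$ in a single vertex. Removing all these pieces leaves a connected graph $G$, so (ii) holds.

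($\Leftarrow$:) In cases (i) and (ii), $A$ is tame by Proposition~\ref{DegenProp}. In cases (iii) and (iv), it is tame by Proposition~\ref{StarProp} and the table. \qed

\end{document}
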